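\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\cS}{\mathcal S}
\newcommand{\rH}{\widetilde H}
\DeclareMathOperator{\Ro}{Roos}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title{On Hochster type decompositions without acyclicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

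\begin{abstract}
\`Alvarez Montaner, Boix and Zarzuela obtained Hochster type decompositions from spectral sequences indexed by a finite poset. They work over a field, with an acyclic inverse system whose building blocks have a single derived functor and no homomorphisms between them. We determine what happens without these assumptions. If the irreducible strata of a local ring containing a field are Cohen--Macaulay, the module predicted by Hochster's formula is always a quotient of its local cohomology. The two agree exactly when the ring is the limit of its strata and these form an acyclic system. For an arbitrary graded algebra we prove a lower bound with an explicit correction term. We also give a sharp criterion for degeneration, treat rings without a coefficient field, and solve the extension problems. A combinatorial formula for the Lyubeznik numbers of every subspace arrangement follows.
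\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(R,\m)$ be a Noetherian local ring, or a positively graded algebra of finite type over a field $\K$. When $R$ is a Stanley--Reisner ring, Hochster's formula \cite[Theorem 5.3.8]{BH} computes $H^i_\m(R)$ from the cohomology of links, and Gr\"abe \cite{Gra} described its module structure. Building on work of Yuzvinsky \cite{Yuz}, Brun, Bruns and R\"omer \cite{BBR} extended Hochster's formula to rings of sections on a poset. For local cohomology supported on a subspace arrangement, a parallel decomposition was found in \cite{AGZ}.

\`Alvarez Montaner, Boix and Zarzuela \cite{ABZ} unified these results. Let $V$ be an inverse system on a finite poset $P$ and $T$ a suitable left exact functor. Write $(q,1)=\{p\in P: p>q\}$ and $b_j(q)=\dim_\K\rH^j((q,1);\K)$. Their Theorem 7.1 is an isomorphism of vector spaces
\begin{equation}\label{eq:ABZ}
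\R^iT\Big(\lim_{p\in P}V_p\Big)\cong\bigoplus_{q\in P}\R^{d_q}T(V_q)^{\oplus b_{i-d_q-1}(q)}.
\end{equation}
It assumes that the ring contains a field, that $V$ is acyclic for the limit, that $\R^tT(V_q)=0$ for $t\ne d_q$, and that there are no nonzero homomorphisms between the modules $\R^{d_q}T(V_q)$. To apply it to $R$ one also needs $R=\lim V_p$, which fails already for three lines through the origin in a plane. The applications in \cite{Alv,BZ} stay within this framework; in \cite{Alv} the conditions on the limit are ensured by a distributive lattice of ideals. Recent advances on other base rings and on module structures concern Stanley--Reisner rings \cite{ST,HS} and face rings of simplicial posets \cite{SY}.

Our first goal is to remove the conditions on the limit. Let $P(R)$ be the smallest set of primes that contains the minimal primes of $R$ and, with any two members, the minimal primes of their sum. Order it by reverse inclusion and put $d_\p=\dim R/\p$. The following is a special case of the main result.

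\medskip
\noindent\textbf{Theorem \ref{thm:local}.} \emph{Suppose that $R$ contains $\K$ and that $R/\p$ is Cohen--Macaulay for all $\p\in P(R)$. Then $H^i_\m(R)$ maps canonically onto a filtered $R$-module with associated graded module
\[
\bigoplus_{\p\in P(R)}H^{d_\p}_\m(R/\p)^{\oplus b_{i-d_\p-1}(\p)}.
\]
These maps are all bijective if and only if $R=\lim R/\p$ and the system $(R/\p)$ is acyclic.}
\medskip

Neither $R$ nor the scheme-theoretic intersections of its components have to be reduced. In prime characteristic, if the strata are $F$-injective, the kernel is the part on which Frobenius is nilpotent (Corollary \ref{cor:frob}). The surjection is analogous to the one onto the local cohomology of the Du Bois complex \cite{MSS}, but it needs no restriction on the characteristic, nor Du Bois strata. Without the Cohen--Macaulay condition the statement is false, and the following replaces it. Here $h^t_n(N)=\dim_\K H^t_\m(N)_n$.

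\medskip
\noindent\textbf{Theorem \ref{thm:ineq}.} \emph{For every positively graded $\K$-algebra $R$ of finite type and all $i,n$,}
\[
h^i_n(R)\ge\sum_{\p\in P(R)}\Big(h^{d_\p}_n(R/\p)\,b_{i-d_\p-1}(\p)-\sum_{t<d_\p}h^t_n(R/\p)\,b_{i-t-2}(\p)\Big).
\]
\medskip

Our second goal is to relax the conditions for degeneration and to determine the resulting extensions. The paper is organized as follows. Section \ref{sec:roos} sets up the Roos complexes in a form that covers the three families of spectral sequences in \cite{ABZ}.

Section \ref{sec:deg} contains two degeneration theorems. \textbf{Theorem \ref{thm:field}} allows any number of nonzero derived functors. It requires $\Hom(\R^aT(V_p),\R^bT(V_q))=0$ only when $q<p$ and $\rH^{a-b-1}((q,p);\K)\neq0$, and none of these conditions can be omitted. \textbf{Theorem \ref{thm:pure}} shows that no condition on homomorphisms is needed when $d_q$ increases strictly with $q$. It also replaces the field by a condition on torsion.

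In Section \ref{sec:hoch} we prove the two results displayed above, with applications and counterexamples.

In Section \ref{sec:grabe} we identify the filtered module with the local cohomology of an explicit complex (\textbf{Theorem \ref{thm:grabe}}). This solves the extension problems of \cite[Section 8]{ABZ} and gives the Lyubeznik numbers (\textbf{Theorem \ref{thm:lyu}}).

Several ideas come from earlier work. Sorting chains by their first element underlies the spectral sequences of Petersen \cite{Pet} and Tosteson \cite{Tos}. The proof of Theorem \ref{thm:field} is in the spirit of the wedge lemma of Ziegler and \v Zivaljevi\'c \cite{ZZ}. Our truncations are modelled on Deligne's d\'ecalage \cite{Del} and on the linear strands used for monomial ideals in \cite{Yan,AV}.

\section{The Roos complexes}\label{sec:roos}

Throughout, $P$ is a finite poset, $\Lambda$ is a principal ideal domain (possibly a field $\K$), and $\cS$ is a $\Lambda$-linear abelian category. The reduced cohomology of the empty poset is the coefficient object, placed in degree $-1$.

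Let $W$ be an inverse system of cochain complexes in $\cS$, with maps $\rho_{pq}\colon W_p\to W_q$ for $q\le p$. Its Roos double complex has columns $\Ro^a(P;W)=\bigoplus_{p_0<\dots<p_a}W_{p_0}$ and differential
\[
(\partial w)(p_0,\dots,p_{a+1})=\rho_{p_1p_0}w(p_1,\dots,p_{a+1})+\sum_{l\ge1}(-1)^lw(p_0,\dots,\widehat{p_l},\dots,p_{a+1}).
\]
We write $\Ro(P;W)$, or $\Ro(W)$, also for the total complex. There are finitely many columns, so we have a convergent spectral sequence
\begin{equation}\label{eq:ss}
E_2^{a,t}=\R^a\lim_{p\in P}H^t(W_p)\Longrightarrow H^{a+t}(\Ro(W)).
\end{equation}

Let $C^a(q)$ be the module of $\Lambda$-valued functions on the chains $q<p_1<\dots<p_a$. With the differential $\partial_q$ given by the terms $l\ge1$ above, $C(q)$ is a complex with $H^a(C(q))=\rH^{a-1}((q,1);\Lambda)$. Then
\begin{equation}\label{eq:split}
\Ro(W)=\bigoplus_qW_q\otimes C(q),\qquad \partial=\sum_q1\otimes\partial_q+\sum_{q<p}\rho_{pq}\otimes e_{pq}.
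\end{equation}
Here $e_{pq}\colon C^a(p)\to C^{a+1}(q)$ is given by $(e_{pq}c)(q,p_1,\dots,p_{a+1})=c(p_1,\dots,p_{a+1})$ if $p_1=p$, and $0$ otherwise. We use three elementary facts.
\begin{enumerate}
\item[(R1)] If $P$ has a greatest element $p$, the augmentation $W_p\to\Ro(W)$ is a quasi-isomorphism. Indeed, $C(q)$ is contractible for $q\ne p$, so the projection onto $W_p$ is one.
\item[(R2)] For down-sets $D,D'$ there is an exact sequence
\[
0\to\Ro(D\cup D';W)\to\Ro(D;W)\oplus\Ro(D';W)\to\Ro(D\cap D';W)\to0.
\]
\item[(R3)] If $p$ covers $q$, then $\partial_qe_{pq}=-e_{pq}\partial_p$. Indeed, the term $l=1$ of $\partial_qe_{pq}c$ could only be nonzero on a chain $q<p_1<p<\cdots$.
\end{enumerate}

\begin{definition}
We say that $W$ has a \emph{Hochster decomposition} if the maps $H^t(W_p)\to H^t(W_q)$ vanish for all $q<p$ and all $t$, and \eqref{eq:ss} degenerates at $E_2$. By \eqref{eq:split}, $H^i(\Ro(W))$ then has a finite filtration with layers
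\begin{equation}\label{eq:layers}
E_2^{i-t,t}=\bigoplus_q\rH^{i-t-1}\big((q,1);H^t(W_q)\big).
\end{equation}
\end{definition}

The spectral sequences of \cite{ABZ} arise as follows. Here $A$ is a Noetherian $\Lambda$-algebra and all functors are $\Lambda$-linear.

\smallskip
$\bullet$ \textbf{Covariant functors.} Let $V$ be an inverse system of $A$-modules, $T$ a left exact functor, and $L=\Ro(V)$. Take an injective resolution $E^\bullet$ of the system $V$ and put $W=T(E^\bullet)$. Evaluation at $p$ has an exact left adjoint, so each $E_p^\bullet$ is an injective resolution of $V_p$. Hence $H^t(W_p)=\R^tT(V_p)$ and $H^i(\Ro(W))=\R^iT(L)$. When $V$ is acyclic, $L\simeq\lim V$ and \eqref{eq:ss} is the sequence of \cite[Theorem 5.6]{ABZ}.

$\bullet$ \textbf{Direct systems.} A direct system is an inverse system in the opposite category, with degrees negated. This covers the homological spectral sequences of \cite[Sections 4 and 6]{ABZ}.

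$\bullet$ \textbf{Enhanced structure.} For $T=\Gamma_\m$ one may take \v Cech complexes for $W$. These carry gradings and Frobenius actions.

\section{Degeneration of the spectral sequences}\label{sec:deg}

\subsection{A sharp criterion over a field}

The next result contains the degeneration statements of \cite[Theorems 4.11, 5.18 and 6.5]{ABZ}.

\begin{theorem}\label{thm:field}
Let $\Lambda=\K$. Suppose that $\Hom_\cS(H^a(W_p),H^b(W_q))=0$ whenever $q<p$ and $\rH^{a-b-1}((q,p);\K)\ne0$. Then $W$ has a Hochster decomposition.
\end{theorem}

\begin{proof}
Taking $a=b$ and $p$ covering $q$ shows that the structure maps vanish on cohomology. We prove degeneration by induction on $|P|$.

Put $W^\flat_p=\Ro(P_{\le p};W)$, with restriction of cochains as structure maps. By (R1), $W\to W^\flat$ is a quasi-isomorphism at each point. Define $\Phi_p$ by the exact sequence
\[
0\to\Phi_p\to W_p^\flat\to\Ro(P_{<p};W)\to0.
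\]
The hypothesis passes to $P_{<p}$. By induction, $H^a(\Ro(P_{<p};W))$ has a finite filtration whose layers are sums of objects $H^b(W_q)\otimes\rH^{a-b-1}((q,p);\K)$. There is no nonzero map from $H^a(W_p)$ to any of these. Hence $H^a(\Phi_p)\to H^a(W^\flat_p)$ is an epimorphism.

Every structure map $W_p^\flat\to W_q^\flat$ with $q<p$ kills $\Phi_p$. So the $\Phi_p$ form a subsystem $\Phi\subseteq W^\flat$ with zero structure maps, and $\Ro(\Phi)=\bigoplus_p\Phi_p\otimes C(p)$ as a double complex. Its spectral sequence degenerates at $E_2$, since $C(p)$ is the sum of its cohomology and a contractible complex. By \eqref{eq:layers}, the map $E_2(\Phi)\to E_2(W^\flat)$ is an epimorphism. By induction on $r$, all $d_r$ with $r\ge2$ vanish in the target.
\end{proof}

Every one of these vanishing conditions is needed.

\begin{proposition}\label{prop:sharp}
Let $q<p$ with $\rH^{a-b-1}((q,p);\K)\ne0$, and let $\varphi\colon H\to H'$ be a nonzero map in $\cS$. Let $P^+$ be obtained from $[q,p]$ by adding a second maximal element $p'$ above $Q=[q,p)$. There is a system $W$ on $P^+$ with no Hochster decomposition whose only nonzero cohomology objects are $H^a(W_p)=H$ and $H^b(W_q)=H'$.
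\end{proposition}

\begin{proof}
Let $S$ be the system on $Q$ with value $H'[-b]$ at $q$ and zero elsewhere, and put $W|_Q=S^\flat$. Each term of $S^\flat$ is a sum of systems that are constant on some $Q_{\ge r}$ and zero elsewhere, and these are acyclic. Thus
\[
\Ro(Q;S^\flat)\simeq\lim_QS^\flat=\Ro(Q;S)=H'[-b]\otimes\widetilde C^{\bullet-1}((q,p);\K).
\]
Choose a cocycle $c$ of degree $a-b-1$ with nonzero class. Put $W_{p'}=0$ and $W_p=H[-a]$, and map $W_p$ to this limit by $\varphi\otimes c$. By (R1) and (R2), the image of $H^a(\Ro(P^+;W))\to H^a(W_p)$ is $\ker\varphi$. A Hochster decomposition would give $E_\infty^{0,a}=H$ and make this edge map an epimorphism.
\end{proof}

\subsection{Truncations of the Roos complex}

Now $\Lambda$ is again a principal ideal domain. Fix $d\colon P\to\Z$ with $d_q<d_p$ for $q<p$. Let $\tau_q\in\Lambda$ generate the annihilator of the torsion submodule of $\rH^*((q,1);\Lambda)$. Over a field, $\tau_q=1$.

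\begin{definition}
The system $W$ is \emph{$d$-bounded} if, for all $q$, we have $H^t(W_q)=0$ for $t>d_q$ and $\tau_q$ is an epimorphism on $H^{d_q}(W_q)$. It is \emph{$d$-pure} if, in addition, $H^t(W_q)=0$ for $t<d_q$.
\end{definition}

Let $\overline B^a(q)\subseteq C^a(q)$ consist of the cochains some nonzero multiple of which is a coboundary. It is a direct summand of $C^a(q)$ and consists of cocycles. For $i\in\Z$ and $j=i-d_q$, put
\[
C_i(q)=\big(\cdots\to C^{j-1}(q)\to C^j(q)\to\overline B^{j+1}(q)\to0\big),\qquad F_iW=\bigoplus_qW_q\otimes C_i(q).
\]

\begin{lemma}\label{lem:trunc}
The $F_iW$ form an increasing family of double subcomplexes of $\Ro(W)$, and $F_i$ is an exact functor.
\begin{enumerate}
\item[(i)] If $W$ is $d$-bounded, then $E_2^{a,t}(F_iW)=0$ for $a+t>i$.
\item[(ii)] If $W$ is $d$-pure, then $E_1^{a,t}(\Ro(W)/F_iW)=0$ for $a+t\le i$.
\end{enumerate}
\end{lemma}

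\begin{proof}
We must check that $e_{pq}$ maps $C_i(p)$ into $C_i(q)$. It raises degrees by one, and $i-d_q\ge i-d_p+1$. So only the last term of $C_i(p)$ needs attention, and only when $d_p=d_q+1$. In that case $p$ covers $q$, and (R3) gives $e_{pq}\overline B^{a}(p)\subseteq\overline B^{a+1}(q)$. Exactness is clear, since all the $\Lambda$-modules involved are free.

For (i), filter the row $E_1^{\bullet,t}$ by the value of $d_q$. The quotients are sums of complexes $H^t(W_q)\otimes C_i(q)$. Such a complex can be nonzero in a degree $a>i-t$ only if $t=d_q$ and $a=j+1$. Its cohomology there is $H^{d_q}(W_q)\otimes\mathrm{Tors}\,H^{j+1}(C(q))$. This is a sum of cokernels of divisors of $\tau_q$ acting on $H^{d_q}(W_q)$, so it is zero.

For (ii), the summand at $q$ vanishes unless $t=d_q$ and $a>i-d_q$.
\end{proof}

\begin{theorem}\label{thm:pure}
Let $W$ be $d$-pure.
\begin{enumerate}
\item[(i)] $W$ has a Hochster decomposition, and $H^i(F_iW)\cong H^i(\Ro(W))$.
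\item[(ii)] If $0\to U\to W'\to W\to0$ is exact and $U$ is $d$-bounded, then $H^i(\Ro(W'))\to H^i(\Ro(W))$ is an epimorphism for all $i$.
\end{enumerate}
\end{theorem}

\begin{proof}
The structure maps vanish on cohomology for degree reasons. The inclusion $F_iW\subseteq\Ro(W)$ splits in each column. By Lemma \ref{lem:trunc}(ii), it therefore induces isomorphisms on $H^i$ and on the part of $E_2$ of total degree $i$. By Lemma \ref{lem:trunc}(i), no differential $d_r$ with $r\ge2$ leaves total degree $i$ in the spectral sequence of $F_iW$.

Suppose that $E_r=E_2$ for $\Ro(W)$. Then $E_r(F_iW)\to E_r(\Ro(W))$ is an epimorphism in total degree $i$, so $d_r$ vanishes there. This holds for every $i$, and (i) follows by induction on $r$.

For (ii), Lemma \ref{lem:trunc}(i) gives $H^{i+1}(F_iU)=0$. So $H^i(F_iW')\to H^i(F_iW)\cong H^i(\Ro(W))$ is an epimorphism, and it factors through $H^i(\Ro(W'))$.
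\end{proof}

\begin{remark}
For a direct system, purity means that $W_q$ has cohomology only in one degree $h_q$, that $h$ is strictly decreasing, and that $\tau_q$ is injective on that cohomology. Theorem \ref{thm:pure}(i) is then a Musta\c t\u a--Terai type decomposition, as in \cite[Theorem 7.5]{ABZ}, with no field and no condition on homomorphisms.
\end{remark}

\section{Hochster type decompositions without acyclicity}\label{sec:hoch}

We now compare a module with the Roos complex of a system of its quotients. Only a set-theoretic condition is imposed on the system.

\begin{setup}\label{setup}
Let $A$ be a Noetherian $\Lambda$-algebra and $M$ a finitely generated $A$-module. Let $N_p\subseteq M$, for $p\in P$, be submodules with $N_p\subseteq N_q$ for $q\le p$. Put $V_p=M/N_p$ and $X_p=\Supp V_p$. We assume:
\begin{enumerate}
\item[(S)] for every $x\in\Supp M$, the set $\{p:x\in X_p\}$ has a least element.
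\end{enumerate}
Let $L=\Ro(V)$, with augmentation $\varepsilon\colon M\to L$. Note that $\varepsilon$ is a quasi-isomorphism exactly when $M=\lim V$ and $V$ is acyclic.
\end{setup}

Condition (S) holds for $M=A/(I_1\cap\dots\cap I_n)$ and the poset of sums of the $I_k$ used in \cite{ABZ}. It also holds for $M=R$ and $V_\p=R/\p$ on $P(R)$. Indeed, $P(R)$ is finite by descending induction on $d_\p$, and any two of its members contained in a prime $x$ lie in a third member contained in $x$.

The key point is that every such system has an acyclic thickening with limit $M$.

\begin{lemma}\label{lem:thick}
There are submodules $N'_p\subseteq N_p$, with $N_p'\subseteq N_q'$ for $q\le p$, such that $V'_p=M/N_p'$ has support $X_p$ and $M\to\Ro(V')$ is a quasi-isomorphism. In the graded case they can be chosen homogeneous.
\end{lemma}

\begin{proof}
For a down-set $D$ write $N'_D=\bigcap_{q\in D}N'_q$, where an empty intersection is $M$. We prove by induction on $|P|$ that one can arrange that $N'_P=0$ and that $M/N'_D\to\Ro(D;V')$ is a quasi-isomorphism for every $D$. If $P$ is empty, then $M=0$.

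We use the following consequence of primary decomposition. If $N\subseteq M'$ are finitely generated and $\Supp(M'/N)$ lies in a finite union $\bigcup V(J_k)$, then $\bigcap_kJ_k^sM'\subseteq N$ for $s\gg0$.

Let $I_q=\operatorname{Ann}V_q$, let $p$ be maximal, and put $P'=P\smallsetminus\{p\}$. Choose $s\ge1$ so large that
\[
K'=\bigcap_{q\in P'}I_q^sM\quad\text{and}\quad K''=I_p^sM
\]
satisfy $K'\cap K''=0$. By (S), the support of $M/(K'+K'')$ is
\[
X_p\cap\bigcup_{q\in P'}X_q=\bigcup_{q<p}X_q.
\]
Hence $\bigcap_{q<p}(I_q^uM+K')\subseteq K'+K''$ for some $u\ge1$.

The module $M/K'$ and its submodules $I_q^u(M/K')$, for $q\in P'$, satisfy Setup \ref{setup} with the same sets $X_q$. Induction gives submodules $N'_q$ for $q\in P'$, with
\[
K'\subseteq N_q'\subseteq I_q^uM+K'\subseteq N_q,\qquad N'_{P'}=K'.
\]
Put $Y=N'_{P_{<p}}$ and $N'_p=K''\cap Y$. Then $N'_p\subseteq N_p$, $\Supp V_p'=X_p$ and $N'_P=0$. Since $K'\subseteq Y\subseteq K'+K''$, the modular law gives $N'_p+K'=Y$.

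Let $D$ be a down-set containing $p$, and put $D'=D\smallsetminus\{p\}$. Then $K'\subseteq N'_{D'}\subseteq Y$, so $N'_{D'}+N'_p=Y$. Thus
\[
0\to M/N'_D\to M/N'_{D'}\oplus M/N'_p\to M/Y\to0
\]
is exact. It maps to the sequence (R2) for $D'$ and $P_{\le p}$. The maps on the last two terms are quasi-isomorphisms, by induction and (R1). Hence so is the first. All choices can be made homogeneous.
\end{proof}

\subsection{Main result}

\begin{theorem}\label{thm:main}
In Setup \ref{setup}, let $T$ be a covariant left exact functor and let $d\colon P\to\Z$ be strictly increasing. Suppose that for every $q$:
\begin{enumerate}
\item[(a)] if $N$ is finitely generated and $\Supp N\subseteq X_q$, then $\R^tT(N)=0$ for $t>d_q$, and $\tau_q$ is surjective on $\R^{d_q}T(N)$;
\item[(b)] $\R^tT(V_q)=0$ for $t<d_q$.
\end{enumerate}
Then $\R^iT(M)\to\R^iT(L)$ is surjective for all $i$, and $\R^iT(L)$ has a finite filtration with layers
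\[
\bigoplus_{d_q=k}\rH^{i-k-1}\big((q,1);\R^kT(V_q)\big).
\]
\end{theorem}

\begin{proof}
Take $V'$ as in Lemma \ref{lem:thick}. The kernel of $V'\to V$ has value $N_q/N'_q$ at $q$, which is finitely generated and supported in $X_q$. Resolve this short exact sequence of systems by the horseshoe lemma and apply $T$. We obtain an exact sequence $0\to U\to W'\to W\to0$, in which $U$ is $d$-bounded and $W$ is $d$-pure. Since $H^i(\Ro(W'))=\R^iT(M)$, Theorem \ref{thm:pure} applies.
\end{proof}

For $T=\Gamma_J$ over a field, it suffices that $H^t_J(V_q)=0$ for $t\ne d_q$. Indeed, the cohomological dimension of a finitely generated module is monotone in its support \cite[Theorem 2.2]{DNT}. We single out the case $J=\m$. The \emph{graded case} means that $A$ is a positively graded $\K$-algebra of finite type and all data are homogeneous.

\begin{theorem}\label{thm:local}
In Setup \ref{setup}, let $(A,\m)$ be local, or assume the graded case. Suppose that each $V_q$ is a nonzero Cohen--Macaulay module, that $d_q=\dim V_q$ is strictly increasing, and that $\tau_q$ is a nonzerodivisor on $V_q$. Then
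\[
\varepsilon^i\colon H^i_\m(M)\to H^i_\m(L)
\]
is surjective, and its target has a filtration with layers $\bigoplus_{d_q=k}\rH^{i-k-1}((q,1);H^k_\m(V_q))$. All the $\varepsilon^i$ are bijective if and only if $M=\lim V$ and $V$ is acyclic.
\end{theorem}

The condition on $\tau_q$ is automatic if $\Lambda$ is a field. It also holds for $\Lambda=\Z$ if the $V_q$ are flat over $\Z$, or if the intervals $(q,1)$ have torsion-free cohomology.

\begin{proof}
Let $\Supp N\subseteq X_q$. Then $\dim N\le d_q$ and $\dim N/\tau_qN<d_q$. By Grothendieck vanishing, $H^t_\m(N)=0$ for $t>d_q$, and both $N\to\tau_qN$ and $\tau_qN\to N$ are surjective on $H_\m^{d_q}$. So Theorem \ref{thm:main} applies.

Let $Z$ be the cone of $\varepsilon$. If all $\varepsilon^i$ are bijective, then $\R\Gamma_\m Z=0$. For the Koszul complex $\mathrm{Kos}$ on generators of $\m$, we get $Z\otimes\mathrm{Kos}\simeq\R\Gamma_\m Z\otimes\mathrm{Kos}=0$. If $H$ were the highest nonzero cohomology module of $Z$, the highest cohomology of $Z\otimes\mathrm{Kos}$ would be $H/\m H$, which is nonzero by Nakayama's lemma. So $Z$ is acyclic. The converse is clear.
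\end{proof}

\subsection{Arbitrary strata}

\begin{theorem}\label{thm:ineq}
In the graded case of Setup \ref{setup}, suppose only that $d_q=\dim V_q$ is strictly increasing. Then for all $i$ and $n$,
\[
h^i_n(M)\ge\sum_{q\in P}\Big(h^{d_q}_n(V_q)\,b_{i-d_q-1}(q)-\sum_{t<d_q}h^t_n(V_q)\,b_{i-t-2}(q)\Big).
\]
\end{theorem}

\begin{proof}
Take $0\to U\to W'\to W\to0$ as in the proof of Theorem \ref{thm:main}, using the degree $n$ parts of \v Cech complexes. All three systems are $d$-bounded, so $H^i(F_iW')\to H^i(F_iW)$ is onto. Hence $h^i_n(M)$ is at least the rank of $H^i(F_iW)\to H^i(\Ro(W))$, and so
\[
h^i_n(M)\ge\dim H^i(F_iW)-\dim H^{i-1}(\Ro(W)/F_iW).
\]
We estimate both terms by filtering by $d_q$.

Since $H^{i+1}(F_{i-1}W)=0$, the space $H^i(F_iW)$ maps onto $H^i(F_iW/F_{i-1}W)$. The only cohomology of $C_i(q)/C_{i-1}(q)$ lies in degree $i-d_q$ and has dimension $b_{i-d_q-1}(q)$. So the pieces of $F_iW/F_{i-1}W$ have no cohomology above degree $i$, and
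\[
\dim H^i(F_iW)\ge\sum_q\big(h_n^{d_q}(V_q)-h_n^{d_q-1}(V_q)\big)\,b_{i-d_q-1}(q).
\]
The complex $C(q)/C_i(q)$ has cohomology $H^a(C(q))$ in degrees $a>i-d_q$ and none in other degrees. Therefore
\[
\dim H^{i-1}(\Ro(W)/F_iW)\le\sum_q\sum_{t<d_q-1}h^t_n(V_q)\,b_{i-t-2}(q).
\]
Subtracting gives the result.
\end{proof}

\subsection{Additional Frobenius structure}

\begin{corollary}\label{cor:frob}
In Theorem \ref{thm:local}, let $M=A$ have prime characteristic $\ell$ and take $\Lambda=\mathbb F_\ell$. Suppose that Frobenius $F$ is injective on each $H^{d_q}_\m(V_q)$. Then $\ker\varepsilon^i$ is the set of elements of $H^i_\m(A)$ killed by a power of $F$. In particular, $F$ is injective on all $H^i_\m(A)$ if and only if $A=\lim V$ and $V$ is acyclic.
\end{corollary}

\begin{proof}
The filtration on $H^i_\m(L)$ is $F$-stable, and $F$ acts on the layers $H_\m^{d_q}(V_q)\otimes\rH^{i-d_q-1}((q,1);\mathbb F_\ell)$ as $F\otimes1$. So $F$ is injective on $H^i_\m(L)$, and $\varepsilon^i$ kills every $F$-nilpotent element.

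Conversely, the ideals $N_q$ and $N'_q$ of Lemma \ref{lem:thick} have the same radical. For $e\gg0$, the map $F^e$ on $V'$ therefore factors through $V'\to V$. Since $A\simeq\Ro(V')$, the map $F^e$ on $H^i_\m(A)$ factors through $\varepsilon^i$.
\end{proof}

\subsection{Examples}

\leavevmode

$\bullet$ \textbf{Central subspace arrangements.} Let $I\subseteq A=\K[x_1,\dots,x_N]$ be any homogeneous ideal whose radical defines a central arrangement with intersection poset $P$. Theorem \ref{thm:local} gives
\[
\sum_nh^i_n(A/I)\,t^n\ \ge\ \sum_{q\in P}\frac{b_{i-d_q-1}(q)}{(t-1)^{d_q}}
\]
coefficientwise, with the right side expanded in $t^{-1}$. In particular, $\operatorname{reg}(A/I)\ge j+1$ whenever some $b_j(q)\ne0$. Equality of the series for all $i$ was proved in \cite[Theorem 7.13]{ABZ} under the two hypotheses on the limit. We see that these hypotheses are also necessary. In prime characteristic they are equivalent to injectivity of Frobenius on all $H^i_\m(A/I)$.

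The poset cannot determine $\ker\varepsilon^i$. For three lines through the origin, the kernel is zero if the lines are independent. If they are coplanar, $\ker\varepsilon^1$ is one-dimensional, in degree $1$.

\smallskip
$\bullet$ \textbf{Cohomologically full rings.} Let $M=R$ be a local ring as in Theorem \ref{thm:local}, with $\Lambda$ a field, and suppose that $R\simeq L$. Let $B\to R$ be a surjection of local rings of the same characteristic with nilpotent kernel. The theorem applies to $M=B$ over the prime field, so $H^i_\m(B)\to H^i_\m(R)$ is onto for all $i$. Thus $R$ is cohomologically full in the sense of \cite{DDM}. This includes the localizations at $\m$ of toric face rings with Cohen--Macaulay monoids, normal or not; for $R\simeq L$ in that case see \cite[Section 5]{ABZ}.

\smallskip
$\bullet$ \textbf{Depth and the nerve.} Let $R$ be a local ring containing $\K$. Let $\Delta(R)$ be the complex of sets of minimal primes whose sum is not $\m$-primary. Katzman, Lyubeznik and Zhang \cite{KLZ} asked how higher depth restricts its homology, and answered this for Stanley--Reisner rings.

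Suppose that the radicals of the sums of minimal primes are Cohen--Macaulay primes. If $\m\notin P(R)$, then $\Delta(R)$ is a simplex. Otherwise it is homotopy equivalent to $(\m,1)$, by the nerve theorem. Theorem \ref{thm:local} then gives $\rH_j(\Delta(R);\K)=0$ for $j\le\operatorname{depth}R-2$.

\smallskip
The next two examples show that the Cohen--Macaulay and torsion hypotheses of Theorem \ref{thm:local} cannot be dropped.

\begin{example}
Let $R\subseteq\K[x,y,z]/(yz)$ be spanned by all monomials except $xz^k$, $k\ge0$. There are three strata:
\[
R_1=\K[x^2,x^3,xy,y],\qquad R_2=\K[x^2,x^3,z],\qquad R_0=\K[x^2,x^3].
\]
The sequence $0\to R\to R_1\oplus R_2\to R_0\to0$ is exact. The module $H^1_\m(R_1)=\K x$ maps onto $H^1_\m(R_0)_1=\K x$, and $H^2_\m(R_1)_1=H^2_\m(R_2)_1=0$. Hence $h^2_1(R)=0$, although the Hochster term of $R_0$ is $h^1_1(R_0)\cdot 1=1$. The correction term in Theorem \ref{thm:ineq} is $1$ here, so the inequality is an equality for $(i,n)=(2,1)$.
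\end{example}

\begin{example}
Let $\Lambda=\Z_{(2)}$, let $\Gamma$ triangulate the real projective plane, and let $\Delta$ be its suspension with apexes $v,w$. Put
\[
R=\Lambda[\Delta]/(x_v-2)=\Lambda[\Gamma]\otimes\Lambda[x_w]/(2x_w),\qquad \m=(2,\underline x).
\]
This is one of the rings studied by Hochster and Strahan \cite{HS}. For each face $F$ of $\Delta$, let $V_F=\Lambda[F]/(x_v-2)$, a regular ring of dimension $|F|$. Checking each multidegree shows that $\Lambda[\Delta]$ is quasi-isomorphic to the Roos complex of the rings $\Lambda[F]$. Since $x_v-2$ is a nonzerodivisor on all these rings, $R\simeq L$.

In multidegree zero, the \v Cech complex of $R$ is
\[
\widetilde C^{\bullet-1}(\Gamma;\Lambda)\otimes[\Lambda\to\mathbb F_2]\otimes[\Lambda\to\mathbb Q].
\]
Therefore $H^4_\m(R)_0=\rH^2(\Gamma;\mathbb Q/\Lambda)=0$. On the other hand, $E_2^{4,0}=\rH^3(\Delta;\mathbb F_2)\ne0$ lies in multidegree zero. So \eqref{eq:ss} does not degenerate. The hypothesis fails at the empty face, where $\tau=2$ and $V=\mathbb F_2$.
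\end{example}

\section{Extension problems: a Gr\"abe type formula}\label{sec:grabe}

In \cite[Section 8]{ABZ} the groups of extensions between consecutive layers are computed for ideals generated by regular sequences. Here we determine the filtered module itself. Let $\Lambda=\K$ and let $d$ be strictly increasing.

If $q<p$ and $d_p=d_q+1$, then by (R3) the map $e_{pq}$ induces
\[
\delta_{pq}\colon\rH^{a-1}((p,1);\K)\to\rH^a((q,1);\K).
\]
This map depends only on $P$. For a system $W$ define
\[
G_i^a(W)=\bigoplus_{d_q=i-a}W_q\otimes\rH^{a-1}((q,1);\K),\qquad\partial=\sum_{\substack{q<p\\ d_p=d_q+1}}\rho_{pq}\otimes\delta_{pq}.
\]

\begin{proposition}\label{prop:strand}
$G_i(W)$ is a double complex. If $W$ is $d$-pure, its total complex has cohomology only in degree $i$, and there is a natural isomorphism of filtered objects $H^i(G_i(W))\cong H^i(\Ro(W))$.
\end{proposition}

\begin{proof}
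Put $j=i-d_q$. The complex $C_i(q)/C_{i-1}(q)$ is $[C^j/B^j\to B^{j+1}]$, where $B$ denotes the coboundaries. It contains $H^j(C(q))$ as a quasi-isomorphic subcomplex. If $d_q\le d_p-2$, then $e_{pq}$ maps $C^{i-d_p}(p)$ into $C_{i-1}(q)$. If $d_q=d_p-1$, it induces $\delta_{pq}$ on cocycles. So $G_i(W)$ is a double subcomplex of $F_iW/F_{i-1}W$. Filtering by $d_q$ shows that the inclusion is an isomorphism on $E_2$.

Let $W$ be $d$-pure. Then $E_1(G_i(W))$ is concentrated in total degree $i$. Consider the maps
\begin{equation}\label{eq:zigzag}
G_i(W)\longrightarrow F_iW/F_{i-1}W\longleftarrow F_iW\longrightarrow\Ro(W).
\end{equation}
By Lemma \ref{lem:trunc}, they induce isomorphisms on $E_2$ in total degree $i$. In that degree $E_2=E_\infty$ for the first two complexes, by concentration, and for the last, by Theorem \ref{thm:pure}. For $F_iW$, the term $E_\infty$ is a quotient of $E_2$ through which the isomorphism onto $E_\infty(\Ro(W))$ factors, so again $E_2=E_\infty$. The result follows.
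\end{proof}

\subsection{Local cohomology supported at the maximal ideal}

If $A$ has a normalized dualizing complex $D$, we write $K^i(Z)=H^{-i}\R\Hom_A(Z,D)$ for the deficiency modules of $Z$.

\begin{theorem}\label{thm:grabe}
In the situation of Theorem \ref{thm:local}, with $\Lambda=\K$, the following hold.
\begin{enumerate}
\item[(i)] $H^i_\m(L)\cong H^i_\m(G_i(V))$ as filtered $A$-modules.
\item[(ii)] The extension between the layers $a$ and $a+1$ is the class of $\R\Gamma_\m(\partial\colon G^a_i(V)\to G_i^{a+1}(V))$. The filtration splits over $A$ if and only if all the maps $\delta_{pq}$ occurring in $G_i$ vanish.
\item[(iii)] If $D$ exists, then $K^i(L)[i]\simeq\R\Hom_A(G_i(V),D)$, and $K^k(K^i(L))\cong H^{i-k}(G_i(V))$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is Proposition \ref{prop:strand} applied to the \v Cech complexes of the $V_q$.

For (ii), the module $G_i^a(V)$ is zero or Cohen--Macaulay of dimension $i-a$. So the subquotient formed by the two layers is $H^i_\m$ of the two-term complex $G^a_i(V)\to G_i^{a+1}(V)$. Its extension class is therefore $\R\Gamma_\m(\partial)$, up to sign. By local duality over the completion, the Matlis dual of $\R\Gamma_\m(\partial)$ is the Grothendieck dual of $\widehat\partial$. By biduality, it vanishes only if $\partial=0$. Each $\rho_{pq}$ is nonzero, so $\partial=0$ exactly when the $\delta_{pq}$ occurring in it vanish. Conversely, if all differentials vanish, $G_i(V)$ is the direct sum of its terms and the filtration splits.

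For (iii), the maps \eqref{eq:zigzag} for $V$ are maps of complexes of finitely generated modules. They induce isomorphisms on $H^i_\m$, hence on $K^i$ by local duality. Moreover, $G_i(V)$ has no other deficiency module. This gives the first assertion, and biduality gives the second.
\end{proof}

For Stanley--Reisner rings, the $\delta_{pq}$ are the connecting maps between the cohomology groups of links, as in Gr\"abe's description \cite{Gra}.

\subsection{Lyubeznik numbers}

Let $(A,\m)$ be a regular local ring of dimension $n$ containing $\K$. The Lyubeznik numbers \cite{Lyu} of $A/I$ are
\[
\lambda_{k,i}(A/I)=\dim_{A/\m}\Ext^k_A(A/\m,H_I^{n-i}(A)).
\]
Let $G_i(\K)$ be the complex attached to the constant system $\K$. It depends only on $P$, $d$ and $\K$.

\begin{theorem}\label{thm:lyu}
In Setup \ref{setup}, let $M=A/I$ and $V_q=A/I_q$ with $I_q\subseteq\m$. Suppose that $d_q=\dim A/I_q$ is strictly increasing and that $H^t_{I_q}(A)=0$ for $t\ne n-d_q$. Then
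\[
\lambda_{k,i}(A/I)=\dim_\K H^{i-k}(G_i(\K)).
\]
\end{theorem}

\begin{proof}
Let $E^\bullet$ be the minimal injective resolution of $A$, and consider the direct system $W_q=\Gamma_{I_q}E^\bullet$. If $\p\supseteq I$, the system $\Gamma_{I_q}E(A/\p)$ is constant on $\{q:\p\in X_q\}$ and zero elsewhere. That poset is contractible by (S). If $\p\not\supseteq I$, the system is zero. So the homological Roos complex of $W$ is quasi-isomorphic to $\Gamma_IE^\bullet$.

In the opposite category, $W$ is $(d-n)$-pure. Proposition \ref{prop:strand} provides a double complex with
\[
\bigoplus_{d_q=i-a}\Gamma_{I_q}E^\bullet\otimes\rH_{a-1}((q,1);\K)
\]
in homological degree $a$. The only cohomology of its total complex is $H_I^{n-i}(A)$, in degree $n-i$. This is a bounded complex of injective modules, so it computes $\Ext_A(A/\m,H^{n-i}_I(A))$.

Now $\Hom_A(A/\m,\Gamma_{I_q}E^\bullet)=(A/\m)[-n]$ for every $q$, and the structure maps become identities. Applying $\Hom_A(A/\m,-)$ therefore gives $(A/\m)[-n]\otimes_\K G_i(\K)^\vee$. Its cohomology in degree $n-i+k$ has dimension $\dim_\K H^{i-k}(G_i(\K))$ over $A/\m$.
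\end{proof}

\begin{remark}
The hypothesis holds for every subspace arrangement, in every characteristic. So the Lyubeznik table of an arrangement depends only on the intersection poset, the dimensions and the characteristic.

In prime characteristic the hypothesis holds whenever the $A/I_q$ are Cohen--Macaulay \cite[Proposition III.4.1]{PS}. This covers binomial edge ideals, whose strata are Cohen--Macaulay \cite[Section 3]{Alv}, and toric face rings with Cohen--Macaulay monoids. Formulas for Lyubeznik numbers of this kind were known for monomial ideals \cite{Yan,AV} and for face rings of simplicial posets \cite{SY}.
\end{remark}

\end{document}
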